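\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{assume}[lemma]{Assumption}
\newtheorem*{claim*}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\co}{\colon}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Cox}{Cox}

\begin{document}

\title{Dehn fillings of groups with sphere boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,\mc P)$ be relatively hyperbolic with Bowditch boundary $S^n$, where $n=2$ or $n\ge5$. We show that a sufficiently long Dehn filling has boundary $S^n$ if and only if each filled cusp cross-section compactifies to $S^n$. The peripheral subgroups and the filling kernels are arbitrary. We also show that this statement is false for $n=3$. The main tool describes the boundary of a long filling of any relatively hyperbolic group as a tree of compacta.
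\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Thurston's Dehn surgery theorem, most Dehn fillings of a cusped hyperbolic $3$--manifold are hyperbolic. In particular the $2$--sphere at infinity survives filling. Osin \cite{Osi} and Groves--Manning \cite{GM08} extended Dehn filling to every relatively hyperbolic pair $(G,\mc P)$, where $\mc P=\{P_1,\dots,P_m\}$. One chooses normal subgroups $N_i\lhd P_i$ and forms the quotient $\bar G=G(N_1,\dots,N_m)$ by their normal closure. Groves, Manning and Sisto \cite[Theorem 1.2]{GMS} proved that the $2$--sphere survives here too: if the $P_i$ are free abelian and the Bowditch boundary $\partial(G,\mc P)$ is $S^2$, then $\partial\bar G\cong S^2$ for each sufficiently long filling with all $P_i/N_i$ virtually $\bZ$. They used this to reduce the relative Cannon Conjecture to the absolute one. (A proof of the Cannon Conjecture has since been announced in \cite{OAI}. We do not use it.)

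Their argument recognizes the sphere through planarity, and we ask what happens for $S^n$. In higher dimensions, boundaries of fillings of hyperbolic manifolds have been studied using CAT$(0)$ geometry \cite{MoSa,FM,Sw2}. For general groups, the results we know of concern cohomology \cite{Wan,PeSu}, connectedness \cite{GM18,Das}, and non-planarity and Menger curves \cite{Ioa}. The inverse of filling is studied, for $2$--sphere boundaries, in \cite{Drill}.

To state the answer we need two notions, defined precisely in Subsection \ref{ss:blowup}. Put $\bar P_i=P_i/N_i$. A \emph{blow-up} $W$ of $\partial(\bar G,\bar{\mc P})$ is obtained by replacing each parabolic point by a boundary $\Lambda_i$ of the corresponding group $\bar P_i$. In the main example the $\bar P_i$ are hyperbolic, $\Lambda_i=\partial\bar P_i$, and $W$ is the Gromov boundary $\partial\bar G$. If $p_i$ is the fixed point of $P_i$, the $i$th \emph{local model} is the compact space
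\[ M_i=\bigl(\partial(G,\mc P)\setminus\{p_i\}\bigr)/N_i\ \cup\ \Lambda_i . \]
It depends only on the cusp and on how that cusp is filled.

\begin{theorem}\label{thm:main}
Let $(G,\mc P)$ be relatively hyperbolic with $\partial(G,\mc P)\cong S^n$, where $n\ge2$. For every sufficiently long filling, and every blow-up $W$ with local models $M_1,\dots,M_m$, the following hold.
\begin{enumerate}
\item\label{main:iff} If $n\neq3,4$, then $W\cong S^n$ if and only if $M_i\cong S^n$ for every $i$.
\item\label{main:ce} For all $n$, if $M_i\cong S^n$ for every $i$, then $W$ is a finite dimensional cell-like image of $S^n$. In particular $W$ is an ANR homology manifold homotopy equivalent to $S^n$.
\end{enumerate}
\end{theorem}

The case $n=2$ of the following corollary is the theorem of Groves, Manning and Sisto. The boundary in it is the one introduced by Dahmani \cite{Dah}.

\begin{cor}\label{cor:toral}
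Suppose that the $P_i$ are free abelian and $\partial(G,\mc P)\cong S^n$, with $n=2$ or $n\ge5$. For every sufficiently long filling with all $N_i$ infinite cyclic, replacing each parabolic point of $\partial(\bar G,\bar{\mc P})$ by the visual $(n-2)$--sphere of its stabilizer gives $S^n$.
\end{cor}

One would like to remove the restriction on $n$. This is impossible.

\begin{theorem}\label{thm:counter}
Let $\sS$ be a closed orientable hyperbolic surface. There is a relatively hyperbolic pair $(G,\{P_1,P_2\})$, with $P_i\cong\pi_1\sS\times\bZ$ and Bowditch boundary $S^3$, which has the following property. For every large odd $k$, the filling $\bar G$ along $N_i=k\bZ$ is hyperbolic and both local models are homeomorphic to $S^3$, but $\partial\bar G$ is not a manifold.
\end{theorem}

Thus we decide whether spherical local models force a spherical boundary in every dimension $n\ge2$ except $n=4$. That case remains open, and there we obtain only Theorem \ref{thm:main}.\eqref{main:ce}.

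Theorem \ref{thm:main} rests on Theorem \ref{thm:tree}, which needs no assumption on $\partial(G,\mc P)$. It exhibits the boundary of any long filling as a tree of compacta, in the spirit of \'Swi\k{a}tkowski \cite{Sw1}, whose vertex spaces are closed subsets of the local models. This is an exact counterpart of the description in \cite[Theorem 1.1]{GMS} of $\partial\bar G$ as a weak Gromov--Hausdorff limit.

\subsection{Sketch of the proofs}
The shadows of deep horoballs form a sparse family of open subsets of $\partial(G,\mc P)$. A set which avoids them all embeds in the boundary of every long filling. Arcs and graphs avoiding such obstacles are used in \cite{MaSi,Ioa}. We use separating sets, which we call \emph{walls}, and show that they cut $W$ into a tree of pieces.

The walls need not be spheres, but there is a ball between each wall and the next. If the local models are spheres, this gives a cell-like map $S^n\to W$. For $n\ge5$, cocompactness lets us separate two disks, at any scale, by a definite fraction of that scale. The shadows are much smaller than this fraction, so $W$ has the disjoint disks property, and Edwards' theorem applies.

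For $n=3$ we use the fact that Bing's decomposition \cite{Bin52} is only barely shrinkable. We build it into a Bowditch boundary so that a parabolic element translates an infinite chain of solid tori. Filling closes the chain into a finite necklace, and the decomposition defined by iterating the necklace is not shrinkable.

\subsection{Outline}
Section \ref{s:prelim} fixes notation and collects the results we quote. Section \ref{s:tree} constructs the tree of compacta. Section \ref{s:ce} constructs the cell-like map, Section \ref{s:ddp} proves the disjoint disks property, and Section \ref{s:main} completes the proof of Theorem \ref{thm:main}. Sections \ref{s:reflect} and \ref{s:counter} prove Theorem \ref{thm:counter}.

\section{Preliminaries}\label{s:prelim}

Relatively hyperbolic groups are finitely generated, and their peripheral subgroups $P_i$ are infinite and proper. (The quotients $\bar P_i$ may be finite.) A family of subsets of a compact metric space is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$.

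\subsection{Shadows of horoballs}
Let $X$ be the combinatorial cusped space of $(G,\mc P)$ \cite{GM08}, let $Z=\partial X=\partial(G,\mc P)$, and let $\Pi\subset Z$ be the set of parabolic points. Each $p\in\Pi$ is the center of a horoball $H_p$. Its stabilizer $P_p$ acts properly and cocompactly on $\Omega_p=Z\setminus\{p\}$.

For $q\in\Pi$ and $\xi,\eta\in Z$, let $d_q(\xi,\eta)$ be the infimum, over geodesic lines from $\xi$ to $\eta$, of the greatest depth reached in $H_q$. It is $0$ if $\xi=\eta$ or if some such line misses $H_q$. For distinct $p,q\in\Pi$ and $t\ge0$, put
\[ O_p(q,t)=\{\xi\in Z\mid d_q(p,\xi)>t\},\qquad |q|_p=d(H_p,H_q). \]
We call $O_p(q,t)$ a \emph{shadow}.

Ideal triangles are slim and deep horoballs are convex \cite[Lemma 3.26]{GM08}. Hence $d_q(\xi,\eta)$ is, up to a uniform error, the depth in $H_q$ of a center of the triangle $(q,\xi,\eta)$. We fix a slimness constant $\delta\geq1$ for ideal triangles, depending only on the hyperbolicity constant of $X$, for which the following standard facts hold.
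\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $d_q(\xi,\zeta)\le\max\{d_q(\xi,\eta),d_q(\eta,\zeta)\}+\delta$.
\item\label{S2} If $q\ne r$ and $d_r(q,\xi)>\delta$, then $d_q(r,\xi)\le\delta$.
\item\label{S3} Given $p,r\in\Pi$, only finitely many $q\ne p,r$ have $d_q(p,r)>0$. They all satisfy $|q|_p<|r|_p$.
\item\label{S4} As $t$ varies, the shadows $O_p(q,t)$ form a basis of open neighborhoods of $q$, and $\overline{O_p(q,t+\delta)}\subset O_p(q,t)$. As $q$ varies, they form a null family.
\item\label{S5} Given $q$ and $t$, every subset of $\Omega_q$ of $d_q$--diameter at most $t$ lies in a $P_q$--translate of a fixed compact subset of $\Omega_q$.
\end{enumerate}
The first three are versions of the projection axioms of \cite{BBF}. For \ref{S3}, note that a shortest path from $H_p$ to $H_r$, prolonged vertically at both ends, is a geodesic. For the last part of \ref{S4}, suppose that two points of $O_p(q,t)$ are joined by a line passing near a basepoint. Then $H_q$ is near a fixed ray to $p$, which leaves finitely many $q$.

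By \ref{S1} and \ref{S3}, for $t\ge\delta$,
\begin{equation}\label{eq:base}
O_p(r,t)\subset O_q(r,t-\delta)\quad\text{whenever $q\ne r$ and $|q|_p\le|r|_p$.}
\end{equation}
A \emph{$t$--chain} based at $p$ is a union of shadows $O_p(r,t)$, $r\in Q$, whose intersection graph is connected. A maximal one is a \emph{$t$--cluster}.

\begin{lemma}\label{lem:chain}
Let $t\ge3\delta$, let $V$ be a $t$--chain based at $p$ and indexed by $Q$, and let $r\in Q$ minimize $|r|_p$.
\begin{enumerate}
\item $V\subset O_p(r,t-\delta)$.
\item If $q\notin Q\cup\{p\}$ and $|q|_p\le|r|_p$, then $V$ has $d_q$--diameter at most $2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) implies (2), since \eqref{eq:base} gives $V\subset O_q(r,\delta)$, and then \ref{S2} and \ref{S1} apply. It is enough to prove (1) for finite $Q$, and we use induction. Deleting $r$ leaves smaller chains. Each of them meets $O_p(r,t)$ and, by (2), has $d_r$--diameter at most $2\delta$. By \ref{S1} each lies in $O_p(r,t-\delta)$.
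\end{proof}

So for $t\ge3\delta$ the $t$--clusters based at $p$ are a null family of disjoint open sets, each of $d_p$--diameter at most $2\delta$.

\subsection{Dehn fillings}
A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_i$ avoid some fixed finite subset of $G\setminus\{1\}$. Let $K$ be the kernel of $G\to\bar G$, and let $N_p\lhd P_p$ be the appropriate conjugate of one of the $N_i$. Let $\pi\co X\to\bar X=X/K$ be the quotient, with loops and multiple edges discarded.

We use the following results of \cite{Osi,GM08,AGM}; see \cite[Section 2.3]{GMS}. For sufficiently long fillings, $\bar X$ is the cusped space of $(\bar G,\bar{\mc P})$, with horoballs $\bar H_p=H_p/N_p$ centered at points $\bar p$, and its hyperbolicity constant is independent of the filling. So we may assume that \ref{S1}--\ref{S5} hold in $\bar X$ with the same $\delta$. Moreover, given $R$, for sufficiently long fillings $\pi$ is isometric on each $R$--ball whose center has depth at most $R$.

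We write $O(\delta)$ for a bound depending only on $\delta$. By convexity of deep horoballs, for $x,y\in H_p$ we have
\begin{equation}\label{eq:translate}
d(x,gy)\le d(\pi x,\pi y)+O(\delta)\quad\text{for some }g\in N_p .
\end{equation}

A \emph{$p$--ray} is a geodesic ray $\gamma$ with $d(\gamma(s),H_p)=s$ for all $s$. Prolonged vertically into $H_p$, it becomes a line from $p$. Every point of $\Omega_p$ is the endpoint of a $p$--ray, and the same holds in $\bar X$. A ray in $X$ is \emph{reduced} if its image is geodesic, and a $p$--ray is \emph{reduced} if its image is a $\bar p$--ray. Since $\pi$ is $1$--Lipschitz and paths lift, every ray or $\bar p$--ray in $\bar X$ is the image of a reduced one.

\begin{lemma}\label{lem:follow}
Given $R$ and $R'$, sufficiently long fillings satisfy the following.
\begin{enumerate}
\item\label{f1} Let $\gamma,\tau$ be $1$--Lipschitz paths in $X$, where $\gamma$ has depth at most $R$. If $d(\gamma(0),\tau(0))\le R$ and $d(\pi\gamma(s),\pi\tau(s))\le R$ for all $s$, then $d(\gamma(s),\tau(s))=d(\pi\gamma(s),\pi\tau(s))$ for all $s$.
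\item\label{f2} Suppose two reduced rays start at depth at most $R$ and within $R$ of each other, and have asymptotic images. Then either they have the same endpoint, or they both reach depth $R'$ in a common horoball.
\item\label{f3} Every $p$--ray of depth at most $R$ is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by induction on $s$, since $\pi$ is isometric on the $(R+1)$--ball about $\gamma(s)$. In (2) the images stay within $R_1=R+O(\delta)$ of each other. Apply (1), with a larger constant, for as long as the first ray has depth at most $R'+R_1$.

For (3), the image of the prolonged ray $\gamma$ is a local geodesic, hence a uniform quasigeodesic. A shortest path from $\pi\gamma(s)$ to $\bar H_p$, prolonged vertically, fellow travels it at distance $O(\delta)$. By (1), the lift of this path starting at $\gamma(s)$ follows $\gamma$ back into $H_p$. So the path has length at least $s$.
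\end{proof}

\subsection{Blow-ups and local models}\label{ss:blowup}

\begin{defn}
A \emph{blow-up} is a compact metrizable $\bar G$--space $W$ with a continuous equivariant map $\beta\co W\to\partial\bar X$ such that:
\begin{enumerate}
\item each non-parabolic point has exactly one preimage;
\item each $\Lambda_p=\beta^{-1}(\bar p)$ is nowhere dense, and the translates under $\bar P_p=P_p/N_p$ of any compact subset of $W\setminus\Lambda_p$ form a null family.
\end{enumerate}
\end{defn}

If $\bar P_p$ is finite, then $\bar p$ is isolated and $\Lambda_p$ is empty. Suppose each $\bar P_i$ is hyperbolic relative to a possibly empty family of subgroups. Then $\bar G$ is hyperbolic relative to the union of these families \cite{DS}, and the resulting boundary is a blow-up whose fibers are the boundaries of the $\bar P_i$ \cite{GP,MOY,Tra}. In particular $\partial\bar G$ is a blow-up when the $\bar P_i$ are hyperbolic.

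We recall the principle of boundary swapping (cf.\ \cite{Bes}). Let $H\cup\Lambda$ be an equivariant metrizable compactification of a group $H$ in which translates of finite sets are null. Then $\Lambda$ also compactifies any locally compact metrizable space on which $H$ acts properly and cocompactly. If $x_j$ stays in a compact set, then $h_jx_j\to\lambda\in\Lambda$ exactly when $h_j\to\lambda$.

In a blow-up, $\Lambda_p$ is such a boundary of $\bar P_p$, and we define the \emph{local model}
\[ M_p=\Omega_p/N_p\ \cup\ \Lambda_p . \]
Conversely, any choice of such boundaries for the $\bar P_i$ comes from a blow-up, namely the fiber product over $\partial\bar X$ of the spaces $(\partial\bar X\setminus\{\bar p\})\cup\Lambda_p$.

\subsection{Cell-like maps}
A \emph{ball} in an $n$--manifold is a closed $n$--cell with bicollared boundary. By the Schoenflies theorem, the closure of the complement of a ball in $S^n$ is a ball. A compactum is \emph{cell-like} if it has the shape of a point, and a proper surjection is \emph{cell-like} if its fibers are. A space has the \emph{disjoint disks property} if any two maps of a $2$--disk into it can be approximated by maps with disjoint images. Our general reference for the following is \cite{Dav}.
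\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $f,g$ be composable surjections of finite dimensional compacta, with $f$ cell-like. Then $g$ is cell-like if and only if $gf$ is. A finite dimensional cell-like image of $S^n$ is an ANR homology manifold homotopy equivalent to $S^n$, and maps of disks into it lift approximately to $S^n$.
\item\label{C2} (Moore, Wilder.) An ANR homology $2$--manifold is a surface.
\item\label{C3} Let $n\ge5$. (Edwards.) A finite dimensional cell-like image of a closed $n$--manifold is homeomorphic to that manifold if it has the disjoint disks property. (Quinn \cite{Qui}.) A compact connected ANR homology $n$--manifold with a manifold point is a cell-like image of a closed $n$--manifold.
\item\label{C4} (Armentrout \cite{Arm}, Siebenmann \cite{Sie}.) A cell-like map from an open subset of $S^3$ onto a $3$--manifold can be approximated by homeomorphisms, to within any positive continuous function on the target.
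\item\label{C5} (Brown \cite{Bro}.) If the bonding maps of an inverse sequence of copies of a compactum are uniform limits of homeomorphisms, then the inverse limit is homeomorphic to that compactum.
\end{enumerate}

\section{The boundary of a filling is a tree of compacta}\label{s:tree}

In this section $(G,\mc P)$ is any relatively hyperbolic pair. Put $t_0=3\delta$, and fix a number $D$ which is large compared with $\delta$. A quantity is \emph{bounded} if it has a bound depending only on $(G,\mc P)$, $X$ and $D$. Finitely many such bounds occur in this paper, and the filling is chosen last.

\begin{assume}\label{ass:long}
The filling is so long that Lemma \ref{lem:follow} applies with all the bounded constants that occur. Moreover, no nontrivial element of any $N_q$ moves a point of $\Omega_q$ by a bounded $d_q$--distance.
\end{assume}

The second condition holds for long fillings by \ref{S5} and normality of $N_q$. It ensures that sets of bounded $d_q$--diameter, such as clusters based at $q$, embed in $\Omega_q/N_q$.

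\subsection{Walls}
Let $p,q\in\Pi$ be distinct. Take the union of $\{\xi\mid d_q(p,\xi)\le D\}$ with all the $t_0$--clusters based at $q$ which meet it, and let $B(p,q)$ be the closure. Define
\[ U=Z\setminus B,\qquad A=\overline U,\qquad S=A\cap B,\qquad U'=\Int B, \]
where we suppress the pair $(p,q)$ if it is understood. Thus $Z=U\sqcup S\sqcup U'$, and the \emph{wall} $S$ separates $q\in U$ from $p\in U'$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item $O_p(q,D+\delta)\subset U\subset A\subset O_p(q,D-\delta)$.
\item\label{w2} Every shadow $O_q(r,t_0)$ lies in $U$ or in $U'$.
\item\label{w3} If $r\ne p,q$ and $|q|_p\le|r|_p$, then $A(p,r)$ lies in $U(p,q)$ or in $U'(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clusters based at $q$ have $d_q$--diameter at most $2\delta$, so (1) follows from \ref{S1} and \ref{S4}. Clusters are disjoint and open, so each lies in $\Int B$ or misses $B$. This is (2). Part (3) follows from (1), (2) and \eqref{eq:base}.
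\end{proof}

Call $q$ \emph{$p$--maximal} if $A(p,q)$ lies in no $U(p,r)$ with $|r|_p<|q|_p$. Lemma \ref{lem:walls} and \ref{S3} have three consequences. Every $U(p,r)$ lies in $U(p,q)$ for some $p$--maximal $q$. The sets $A(p,q)$ with $q$ maximal are pairwise disjoint. Finally, if $q$ is $p$--maximal, then $d_r(p,q)\le D+\delta$ for all $r\ne p,q$.

Let $E_p$ be the complement in $\Omega_p$ of the sets $U(p,q)$ with $q$ maximal. It is closed in $\Omega_p$ and $P_p$--invariant, and it misses every $O_p(r,D+\delta)$. So a $p$--ray ending in $E_p$ has bounded depth, and is reduced. Taking the endpoint of its image defines an equivariant map
\[ \phi_p\co E_p\to\partial\bar X , \]
whose values are not parabolic. It is continuous by the Arzel\`a--Ascoli theorem. By \eqref{eq:translate} and Lemma \ref{lem:follow}.\eqref{f2}, its fibers are the $N_p$--orbits.

\subsection{Walls descend to the filling}

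\begin{prop}\label{prop:descend}
Let $q$ be $p$--maximal. There is a partition $\partial\bar X=\mathbf U\sqcup\mathbf S\sqcup\mathbf U'$, with $\mathbf U$ and $\mathbf U'$ open, such that the following hold.
\begin{enumerate}
\item\label{d1} $\bar q\in\mathbf U$ and $\mathbf U\cup\mathbf S\subset O_{\bar p}(\bar q,3\delta)$.
\item\label{d2} Suppose a reduced $p$--ray ends at $\xi$ and its image ends at $\zeta$. Then $\zeta\in\mathbf U$ if and only if $\xi\in N_pU$, and $\zeta\in\mathbf S$ if and only if $\xi\in N_pS$.
\item\label{d3} Suppose a reduced $q$--ray ends at $\xi$ and its image ends at $\zeta$. Then $\zeta\in\mathbf U'$ if and only if $\xi\in N_qU'$, and $\zeta\in\mathbf S$ if and only if $\xi\in N_qS$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma$ be a shortest path from $H_p$ to $H_q$, prolonged vertically at both ends, and let $x$ be the point where it enters $H_q$. Its middle segment has bounded depth, because $q$ is maximal. So $\pi\sigma$ is a local geodesic, and it fellow travels a line from $\bar p$ to $\bar q$ at distance $O(\delta)$.

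\begin{claim*}
If two reduced rays start at bounded distance from $x$ and have asymptotic images, then their endpoints lie in the same one of $U$, $S$, $U'$.
\end{claim*}
If the endpoints differ, Lemma \ref{lem:follow}.\eqref{f2} gives a horoball $H_r$ which both rays enter as deeply as we wish. If $r\ne q$, rays from the starting points to $q$ have bounded depth in $H_r$. By slimness of triangles both endpoints then lie in $O_q(r,t_0)$, and Lemma \ref{lem:walls}.\eqref{w2} applies. If $r=q$, the same argument with rays to $p$ puts both endpoints in $O_p(q,D+\delta)\subset U$. This proves the claim.

For $\zeta\in\partial\bar X$, let $\gamma_\zeta$ be a reduced ray from $x$ whose image ends at $\zeta$. Put $\zeta$ in $\mathbf U$, $\mathbf S$ or $\mathbf U'$ according as $\gamma_\zeta$ ends in $U$, $S$ or $U'$. By the claim this does not depend on the choice of $\gamma_\zeta$. Limits of reduced rays are reduced, and $A$ and $B$ are closed. Hence $\mathbf U\cup\mathbf S$ and $\mathbf U'\cup\mathbf S$ are closed. The vertical ray from $x$ shows that $\bar q\in\mathbf U$.

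Suppose $\zeta\in\mathbf U\cup\mathbf S$. Then $\gamma_\zeta$ ends in $O_p(q,D-\delta)$, so it reaches depth $D-O(\delta)$ in $H_q$, and its image does the same in $\bar H_q$. The part of $\pi\sigma$ before $\pi x$ has depth $O(\delta)$ in $\bar H_q$. Hence $d_{\bar q}(\bar p,\zeta)\ge D-O(\delta)$, which proves (1).

Let $\gamma$ be a ray as in (2). If $\xi\in A$, then $\gamma$ goes deep into $H_q$ and so passes at bounded distance from $x$. The claim, applied to $\gamma_\zeta$ and a tail of $\gamma$, shows that $\zeta$ and $\xi$ have the same type. Conversely, let $\zeta\in\mathbf U\cup\mathbf S$. Then $\pi\gamma$ goes deep into $\bar H_q$, so it fellow travels $\pi\sigma$ from $\bar H_p$ to $\bar H_q$. By \eqref{eq:translate} and Lemma \ref{lem:follow}.\eqref{f1}, an $N_p$--translate of $\gamma$ passes at bounded distance from $x$. The claim gives $\xi\in N_pA$.

Let $\gamma$ be a ray as in (3). If $\xi\in B$, then $d_q(p,\xi)$ is bounded, so $\gamma$ starts at bounded distance from $x$ and the claim applies. Conversely, let $\zeta\in\mathbf U'\cup\mathbf S$. Then $\gamma_\zeta$ has bounded depth in $H_q$. Its image has bounded depth in $\bar H_q$. Indeed, otherwise the image would follow the vertical ray from $\pi x$ for a long time, and by Lemma \ref{lem:follow}.\eqref{f1} the ray $\gamma_\zeta$ would follow the vertical ray from $x$. Therefore $\pi\gamma$ starts at bounded distance from $\pi x$. By \eqref{eq:translate} and the claim, $\xi\in N_qB$.
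\end{proof}

\subsection{The tree}
Fix a blow-up $W$ and any $p_0\in\Pi$. We define a rooted tree, with edges directed away from the root, whose vertices are labelled by parabolic points. The root $v_0$ is labelled $p_0$. Its children are labelled by representatives of the $N_{p_0}$--orbits of $p_0$--maximal points. Suppose $v$ is labelled $p$ and its parent is labelled $p'$. Then the children of $v$ are labelled by representatives of the $N_p$--orbits of $p$--maximal points $q\notin N_pB(p',p)$. By Lemma \ref{lem:walls}.\eqref{w2}, the shadow $O_p(q,t_0)$ misses $N_pB(p',p)$ for these $q$, and lies in $N_pU'(p',p)$ for the other maximal $q$.

Write $M_v=M_p$ if $v$ is labelled $p$. Let $e$ be an edge from $v$ to $w$, with labels $p$ and $q$. By Assumption \ref{ass:long}, the sets $A(p,q)$ and $U(p,q)$ embed in $M_v$, and $U'(p,q)$ embeds in $M_w$. Call the images $A_e$, $U_e$ and $U'_e$. The wall embeds in both $M_v$ and $M_w$, and we call either copy $S_e$. By \ref{S4} and \ref{S5}, the sets $A_e$ for the edges leaving $v$ form a null family in $M_v$.

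The \emph{vertex space} $C_v$ is the compact set obtained from $M_v$ by deleting $U_e$ for each edge leaving $v$, and $U'_e$ for the edge entering $v$. The \emph{branch} $W_e$ is $\beta^{-1}(\mathbf U_e\cup\mathbf S_e)$, where $\mathbf U_e$ and $\mathbf S_e$ are given by Proposition \ref{prop:descend}.

\begin{theorem}\label{thm:tree}
For sufficiently long fillings, and all $W$ and $p_0$, the following hold.
\begin{enumerate}
\item Each $C_v$ embeds in $W$, by a map which is the identity on $\Lambda_p$. The two resulting embeddings of each $S_e$ agree.
\item\label{t2} If $e$ enters $v$, then $W_e$ is the union of $C_v$ and the branches $W_{e'}$ of the edges $e'$ leaving $v$. For the root, this union is $W$. These branches are compact and pairwise disjoint, $W_{e'}\cap C_v=S_{e'}$, and $W_{e'}\setminus S_{e'}$ is open in $W$.
\item\label{t3} The family of all branches is null.
\end{enumerate}
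\end{theorem}
\begin{proof}
The set $C_v\setminus\Lambda_p$ lies in $E_p/N_p$, on which $\beta^{-1}\circ\phi_p$ is a continuous injection into $W\setminus\Lambda_p$. This injection is equivariant and $E_p/P_p$ is compact. So it extends continuously by the identity on $\Lambda_p$. The maps $\phi_p$ and $\phi_q$ agree on $S(p,q)$, since rays with the same endpoint have asymptotic images. This proves (1).

For (2), let $v$ be labelled $p$, with parent labelled $p'$. By Proposition \ref{prop:descend}.\eqref{d1}, the point $\bar p$ lies in $\mathbf U_e$ and in no $\mathbf U_{e'}\cup\mathbf S_{e'}$. For $\zeta\ne\bar p$, take any reduced $p$--ray whose image ends at $\zeta$, and let $y\in M_v$ be the image of its endpoint. By part \eqref{d3} of that proposition, $\zeta\in\mathbf U_e\cup\mathbf S_e$ if and only if $y\notin U'_e$. By part \eqref{d2}, $\zeta$ lies in $\mathbf U_{e'}$ or $\mathbf S_{e'}$ if and only if $y$ lies in $U_{e'}$ or $S_{e'}$ respectively. If $y\in C_v$, then $\zeta=\phi_p(y)$, and every point of $C_v\setminus\Lambda_p$ occurs as such a $y$. This gives the required decomposition in $\partial\bar X$, and we pull it back to $W$. The root is treated in the same way.

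For (3) we first show that, for each edge $e$ with labels $p,q$,
\[ d_{\bar q}(\bar p_0,\bar p)\le\delta\quad\text{and}\quad\mathbf U_e\cup\mathbf S_e\subset O_{\bar p_0}(\bar q,2\delta). \]
The first statement is trivial for edges leaving the root. It implies the second, by \ref{S1} and Proposition \ref{prop:descend}.\eqref{d1}. If the next edge has labels $q,r$, then $\bar r\in\mathbf U_e$, so the second statement and \ref{S2} give the first statement for that edge. This completes the induction.

By the decomposition above, distinct edges give distinct points $\bar q$. So the sets $\beta(W_e)$ are null, by \ref{S4}. Consider distinct edges $e_j$ for which $\beta(W_{e_j})$ converges to a point $\zeta$. If $\zeta$ is not parabolic, then $\diam W_{e_j}\to0$. Suppose $\zeta=\bar r$ is parabolic. By \ref{S3}, $d_{\bar q_j}(\bar p_0,\bar r)=0$ for large $j$. By \ref{S1} and \ref{S2}, the set $\beta(W_{e_j})$ then misses $\bar r$ and has $d_{\bar r}$--diameter at most $2\delta$. By \ref{S5}, the $W_{e_j}$ lie in $\bar P_r$--translates of one compact subset of $W\setminus\Lambda_r$, and the translating elements tend to infinity. So again $\diam W_{e_j}\to0$.
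\end{proof}

\section{A cell-like map from the sphere}\label{s:ce}

In this section and the next two, $Z\cong S^n$ with $n\ge2$. In particular all walls are nonempty.

\begin{lemma}\label{lem:ball}
For every $t$ there is $t^+>t$ such that, for all distinct $p,q\in\Pi$, some ball $b$ satisfies $O_p(q,t^+)\subset b\subset O_p(q,t)$.
\end{lemma}
\begin{proof}
After translating, $q$ belongs to a finite set and $p$ to a compact subset of $\Omega_q$. By \ref{S1}, \ref{S4} and \ref{S5}, the sets $O_p(q,t)$ then contain a common neighborhood of $q$, and they shrink to $q$ uniformly as $t\to\infty$.
\end{proof}

Put $t_1=t_0+2\delta$ and $t_2=t_1^++\delta$, and choose balls $b(p,q)$ with
\[ O_p(q,t_1^+)\subset b(p,q)\subset O_p(q,t_1). \]
By Lemma \ref{lem:chain}, the closure of a $t_1$--cluster lies in a $t_0$--cluster. We require $D\ge t_2+\delta$, so that $A(p,q)\subset O_p(q,t_2)\subset\Int b(p,q)$. For an edge $e$ leaving $v$, let $b_e\subset M_v$ be the image of the corresponding ball.

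\begin{lemma}\label{lem:push}
Let $g$ map a compact polyhedron of dimension less than $n$ to $\Omega_p$, and let $Q\subset\Pi\setminus\{p\}$. Then $g$ is homotopic to a map missing $O_p(r,t_2)$ for all $r\in Q$. Each nonconstant track of the homotopy lies in the closure of a $t_1$--cluster which meets both $Q$ and the image of $g$.
\end{lemma}
\begin{proof}
Discard the points of $Q$ whose $t_1$--clusters miss the image. The others lie in a compact subset of $\Omega_p$, so they can be listed with $|r|_p$ nondecreasing. For each $r$ in turn, perturb the map inside $b(p,r)$ to miss an interior point, and push it radially onto $\partial b(p,r)$. By Lemma \ref{lem:chain}(1) and \ref{S4}, these homotopies converge uniformly.

After the step for $r$, each image point $y$ has $d_r(p,y)\le t_1^+$. The later steps move $y$ within a $t_1$--chain to which Lemma \ref{lem:chain}(2) applies, with $q=r$. So $d_r(p,y)\le t_2$ from then on, and this is a closed condition.
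\end{proof}

For an edge $e$ entering $w$, put $A^*_e=M_w\setminus U'_e$. This is the union of $C_w$ and the sets $A_{e'}$ for the edges $e'$ leaving $w$.

\begin{lemma}\label{lem:assemble}
Suppose that for each edge we have a map $\theta_e\co A_e\to A^*_e$ which is the identity on $S_e$. These maps determine a continuous map $f\co M_{v_0}\to W$ which is the identity on $C_{v_0}$, and which sends $A_e$ into $W_e$ for each edge $e$ leaving $v_0$.
\end{lemma}
\begin{proof}
Given a point, apply $\theta_e$ if it lies in some $U_e$, and repeat. If this process stops, it stops at a point of a vertex space, which we view in $W$. Otherwise it determines a ray in the tree, and we take the single point common to the branches along that ray. This defines $f=f_{v_0}$, and similarly $f_w\co A^*_e\to W_e$ for $e$ entering $w$. Each $f_v$ is the identity on $C_v$, and equals $f_w\circ\theta_e$ on $A_e$ when $e$ joins $v$ to $w$.

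Let $\omega_v$ be the supremum over $x$ of $\limsup_{y\to x}d(f_v(x),f_v(y))$. For the edges leaving $v$, both families $\{A_e\}$ and $\{W_e\}$ are null, and $A_e$ and $W_e$ share the nonempty set $S_e$. Hence $\omega_v$ is at most the supremum of $\omega_w$ over the children $w$ of $v$. Also $\omega_w\le\diam W_e$ when $e$ enters $w$. Iterating and using Theorem \ref{thm:tree}.\eqref{t3}, we get $\omega_{v_0}=0$.
\end{proof}

We obtain maps $\theta_e$ as follows. Let $e$ have labels $p,q$. By Lemma \ref{lem:ball} there is a ball $b^-_e\subset U(p,q)$ around $q$ whose complementary ball $b'_e=Z\setminus\Int b^-_e$ has bounded $d_q$--diameter. So $b'_e$ embeds as a ball in $\Omega_q/N_q$, and
\begin{equation}\label{eq:swap}
A_e=(b'_e\setminus U'_e)\cup b^-_e,\qquad A^*_e=(b'_e\setminus U'_e)\cup(M_q\setminus\Int b'_e).
\end{equation}
To define $\theta_e$, it is enough to extend the identity of $\partial b'_e$ to a map $b^-_e\to M_q\setminus\Int b'_e$.

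\begin{prop}\label{prop:ce}
If every $M_p$ is homeomorphic to $S^n$, then $W$ is finite dimensional and there is a cell-like map $f\co S^n\to W$.
\end{prop}
\begin{proof}
Each $M_q\setminus\Int b'_e$ is a ball, so by \eqref{eq:swap} we may take every $\theta_e$ to be a homeomorphism. Using these homeomorphisms, regard all the sets $C_v$, $A_e=A^*_e$ and $b_e$ as subsets of $M_{v_0}=S^n$. They fit together in the pattern of Theorem \ref{thm:tree}.\eqref{t2}. So the map $f$ of Lemma \ref{lem:assemble} is onto, it satisfies $f^{-1}(W_e)=A_e$, and it is one-to-one over the vertex spaces.

Every other fiber is the intersection of the sets $A_e$ along a ray of the tree. If $e'$ follows $e$, then $A_{e'}\subset\Int b_{e'}$ and $b_{e'}\subset U_e$. So the fiber is a nested intersection of balls, and is cell-like. Finally, $W$ is the union of countably many compacta $C_v$ of dimension at most $n$ and a set in which the branches give a basis of clopen sets. Hence $\dim W\le n+1$.
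\end{proof}

\section{Disjoint disks}\label{s:ddp}

In this section $n\ge5$. Choose visual metrics $\rho_x$ on $Z$, based at the vertices $x$ of $X$. We take them equivariant, and uniformly bilipschitz to $e^{-\epsilon(\cdot|\cdot)_x}$ for one fixed $\epsilon$.

\begin{lemma}\label{lem:uniform}
Given $t\geq0$ and $0<a\le1$, there are $a'\in(0,a)$ and $C'$ with the following property. Let $o$ be a vertex, let $k\in\mathbb N$, put $\varrho=e^{-\epsilon k}$, and give $Z$ the metric $\rho_o$. Let $F\subset Z$ be a set of endpoints of rays from $o$ which have depth at most $t$ at time $k$. Then any two maps from $2$--dimensional polyhedra to $Z$ can be moved by less than $a\varrho$, and only over the $C'\varrho$--neighborhood of $F$, so that afterwards each point of the first image within $\varrho$ of $F$ is at distance at least $a'\varrho$ from the second image.
\end{lemma}
\begin{proof}
Since $n\ge5$, the $2$--skeleton of a triangulation of $S^n$ is disjoint from the dual $2$--skeleton. We can push one map into each. So for each $x$ and $\alpha>0$ there is $\alpha'>0$ such that any two maps can be made $\alpha'$--separated in $\rho_x$, by homotopies with tracks of $\rho_x$--diameter less than $\alpha$. There are finitely many orbits of vertices of depth at most $t$, so one $\alpha'$ serves for all of them.

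Let $\mc X$ be the set of vertices reached at time $k$ by the given rays. For $x\in\mc X$, choose a metric ball $B_x$ centered in $F$ which contains the $3\varrho$--neighborhood of the endpoints of the given rays through $x$. Its radius can be taken to be a fixed multiple of $\varrho$. On a definite $\rho_x$--neighborhood of $3B_x$, the Gromov products at $o$ and $x$ differ by $k$ up to a uniform error. So there $\rho_o$ is uniformly bilipschitz to $\varrho\rho_x$.

Now cut off the homotopies above, running them fully over $2B_x$ and not at all outside $3B_x$. We find that for each small $\alpha$ there is $\alpha'$, independent of $o$, $k$, $x$ and the maps, with the following property. The maps can be moved inside $4B_x$, by less than $\alpha\varrho$, so that the parts of their images in $B_x$ are $\alpha'\varrho$ apart.

If $4B_x$ meets $4B_y$, then $d(x,y)$ is uniformly bounded. So we can color $\mc X$ with a number of colors depending only on $t$, in such a way that balls $4B_x$ of one color are disjoint. Treat the colors in turn, with $\alpha_1\le a/2$ and $\alpha_{j+1}\le\min\{\alpha_j,\alpha'_j\}/10$. Later moves destroy less than half of the separation achieved at each stage, and the lemma follows.
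\end{proof}

There is a constant $C\geq1$ such that, for $o\in H_p$, $r\ne p$ and $t\ge t_0$, balls in the metric $\rho_o$ satisfy
\begin{equation}\label{eq:size}
B\bigl(r,C^{-1}e^{-\epsilon(d(o,H_r)+t)}\bigr)\subset O_p(r,t)\subset B\bigl(r,Ce^{-\epsilon(d(o,H_r)+t)}\bigr).
\end{equation}
Indeed, a ray from $o$ reaches depth about $t$ in $H_r$ exactly when it follows a ray to $r$ for time about $d(o,H_r)+t$. We now make the final choice of $D$.

\begin{assume}\label{ass:D}
Put $a=\frac12C^{-1}e^{-\epsilon t_2}$, and let $a'$ be given by Lemma \ref{lem:uniform} for this $a$ and $t=t_2+2\delta$. The number $D$ is so large that $2Ce^{-\epsilon(D-\delta)}<a'$.
\end{assume}

\begin{prop}\label{prop:ddp}
If $n\ge5$ and every $M_p$ is homeomorphic to $S^n$, then $W$ has the disjoint disks property.
\end{prop}
\begin{proof}
We use the identifications in the proof of Proposition \ref{prop:ce}. By \ref{C1} and general position in $S^n$, it is enough to separate $fg_1$ and $fg_2$, where $g_1,g_2$ are maps of a disk to $S^n$ with disjoint images.

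Choose a level of the tree at which all branches are as small as we wish. The sets $A_e$ at this level are a null family in $S^n$, so finitely many of them meet both images. The images of $fg_1$ and $fg_2$ meet only in the corresponding branches. Fix one such edge $e$, entering a vertex $v$ labelled $p$. It suffices to change the maps over a compact subset of $U_e$, so that their images are disjoint and no $A_{e'}$ with $e'$ leaving $v$ meets both.

We work in $A_e=A_e^*\subset M_v$. Let $\Gamma_i$ be the part of the image of $g_i$ in this set. The clusters based at $p$ project to null families in $M_v$. Let $\Gamma_i^+$ be the compact set obtained by adding to $\Gamma_i$ the closures of the $t_1$--clusters which meet it. Since $\Gamma_1\cap\Gamma_2=\emptyset$, the set $\Gamma_1^+\cap\Gamma_2^+$ is covered by $t_0$--clusters contained in $U_e$, hence by finitely many. Let $V_0$ be their union, and lift it homeomorphically to $\Omega_p$. Let $V$ be a neighborhood of $\Gamma_1^+\cap\Gamma_2^+$ with compact closure in $V_0$. Fix a vertex $o\in H_p$, take $k$ large, and put $\varrho=e^{-\epsilon k}$.

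First perform the pushes of Lemma \ref{lem:push} inside $V_0$, for the finite set of $r\in V_0$ with $d(o,H_r)<k$. The new images lie in $\Gamma_1^+$ and $\Gamma_2^+$. Let $F$ be the part of the first image in $V$.

We check that rays from $o$ to $F$ have depth at most $t_2+2\delta$ at time $k$. For large $k$ they have left $H_p$ by then. If one were deeper than this in some $H_r$, its endpoint would lie in $O_p(r,t_2)$. But then $r\in V_0$ and $d(o,H_r)<k$, and we have pushed off that shadow.

Next apply Lemma \ref{lem:uniform}. For large $k$ the moves take place in a compact subset of $V_0$. We claim that the resulting images are $a'\varrho$ apart in $V_0$. Two closer points would come from points $z_i\in\Gamma_i^+$ at distance less than $3\varrho$. The compact sets $\Gamma_1^+\setminus V$ and $\Gamma_2^+$ are disjoint, so for large $k$ we would have $z_1\in F$. This contradicts the lemma. Nothing has changed outside $V_0$, so the images are disjoint.

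Finally consider a set $A_{e'}$. It lies inside $V_0$ or misses $V_0$. In the second case it does not meet both images, since otherwise it would lie in $\Gamma_1^+\cap\Gamma_2^+$. In the first case write it as $A(p,r)$, and use \eqref{eq:size} and Assumption \ref{ass:D}. If $d(o,H_r)\ge k$, its diameter is less than $a'\varrho$, so it does not meet both images. If $d(o,H_r)<k$, its distance from the complement of $O_p(r,t_2)$ exceeds $a\varrho$, so it meets neither.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

It remains to show that the condition on the local models is necessary.

\begin{prop}\label{prop:converse}
Suppose $W\cong S^n$. Then each $M_p$ is an ANR homology $n$--manifold homotopy equivalent to $S^n$. If $n\ge5$, it has the disjoint disks property.
\end{prop}
\begin{proof}
Label the root by $p$, and write $M=M_p$ and $C=C_{v_0}$. For each edge $e$ leaving the root, extend the inclusion $S_e\subset b_e$ to a map $W_e\to b_e$, using Tietze's theorem. Both families are null, so these maps and the identity of $C$ define a continuous map $r\co W\to M$.

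The space $\Omega_p$ is connected and noncompact, whereas the $t_0$--clusters are disjoint, open and relatively compact. So some $z\in\Omega_p/N_p$ lies in no $t_0$--cluster. Then $r^{-1}(z)=\{z\}$. By Lemma \ref{lem:push}, the boundary of a small ball around $z$ is homotopic in $M\setminus\{z\}$ to a map into $C\setminus\{z\}$. That map is null-homotopic in $W\setminus\{z\}\cong\bR^n$. Applying $r$, it is null-homotopic in $M\setminus\{z\}$. The manifold $\Omega_p/N_p$ is homogeneous under compactly supported homeomorphisms. Hence, for every ball $b$ in it, $\partial b$ is null-homotopic in $M\setminus\Int b$.

This holds for every $p\in\Pi$, so \eqref{eq:swap} provides maps $\theta_e$ for all edges. Lemma \ref{lem:assemble} gives a map $s\co M\to W$ which is the identity on $C$ and has $s(A_e)\subset W_e$. Since $rs(A_e)\subset b_e$, the map $rs$ is homotopic to the identity relative to $C$, with the tracks of points of $A_e$ lying in $b_e$.

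Let $\lambda\in\Lambda_p\cup\{z\}$. The maps $r$ and $s$ and this homotopy fix $\lambda$ and preserve its complement. Therefore $M$ is locally contractible at $\lambda$, and $M\setminus\{\lambda\}$ is contractible. As $\Lambda_p\subset W$, the space $M$ is finite dimensional, so it is an ANR. It is simply connected because $W$ dominates it. For $\lambda\in\Lambda_p$ we have
\[ H_*(M,M\setminus\{\lambda\})\cong\tilde H_*(M)\cong H_*(M,M\setminus\{z\}), \]
and $z$ is a manifold point. So $M$ is a homology $n$--manifold homotopy equivalent to $S^n$.

Now let $n\ge5$, and let $g_1,g_2$ be maps of a disk to $M$. Approximate $sg_1$ and $sg_2$ very closely by maps $h_1$ and $h_2$ with disjoint images. Homotope $g_i$ to $rsg_i$ as above, and then to $rh_i$ by a very small homotopy. Near $\Lambda_p$ the tracks are small. Cut the homotopy off outside a small neighborhood of $\Lambda_p$. This gives approximations to $g_i$ which agree with $rh_i$ wherever they meet $\Lambda_p$. Since $r$ is one-to-one over $\Lambda_p$, their images have no common point in $\Lambda_p$. General position in $M\setminus\Lambda_p$ removes the remaining intersections.
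\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $D$ as in Sections \ref{s:tree}--\ref{s:ddp}, and then take a filling satisfying Assumption \ref{ass:long}. Part \eqref{main:ce} is Proposition \ref{prop:ce} together with \ref{C1}.

Suppose all the $M_i$ are spheres. Then $W\cong S^n$, by \ref{C2} if $n=2$, and by Proposition \ref{prop:ddp} and \ref{C3} if $n\ge5$. Conversely, suppose $W\cong S^n$ with $n\ne3,4$. Each $M_i$ has manifold points. By Proposition \ref{prop:converse}, \ref{C2} and \ref{C3}, it is a closed manifold homotopy equivalent to $S^n$. Hence it is homeomorphic to $S^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toral}]
The group $P_i$ acts freely, properly and cocompactly on $\Omega_{p_i}\cong\bR^n$. The quotient is a homotopy torus, hence a torus (\cite{HW} for $n\ge5$). So the action is conjugate to an action by translations, and $\Omega_{p_i}/N_i\cong S^1\times\bR^{n-1}$. Adding the visual sphere gives the join $S^1*S^{n-2}=S^n$.
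\end{proof}

\section{Filling in a domain of discontinuity}\label{s:reflect}

The groups we construct first, in Section \ref{s:counter}, have nonempty domains of discontinuity. We remove these with Davis' reflection trick \cite{Davis}.

Let $(F,\mc Q)$ be relatively hyperbolic, where $F$ is infinite and $\mc Q$ may be empty. Suppose $F$ is the deck group of a cover $L$ of a closed $3$--manifold. By \cite{PrSw} the closed manifold has a flag triangulation with no induced $4$--cycles. We lift it to $L$, where it has the same properties. Let $\Cox(L)$ be the right-angled Coxeter group with nerve $L$. Compactify $L$ to $Y=L\cup\partial(F,\mc Q)$ as in Subsection \ref{ss:blowup}.

\begin{prop}\label{prop:reflect}
The group $G=\Cox(L)\rtimes F$ is hyperbolic relative to $\mc Q$. Suppose that $Y$ is finite dimensional, and that there is a cell-like map $\kappa\co S^3\to Y$ which is a homeomorphism over $L$. Then $\partial(G,\mc Q)\cong S^3$ if and only if $Y\cong S^3$.
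\end{prop}
\begin{proof}
Let $\Sigma$ be the Davis complex of $\Cox(L)$. It is a CAT$(0)$ cube complex with all vertex links equal to $L$, and it is hyperbolic by Gromov's no-square criterion. Each edge lies in finitely many squares, so the linear isoperimetric inequality shows that the $1$--skeleton is fine. The group $G$ acts transitively on vertices, with stabilizer $F$. It has finitely many orbits of edges, and finite edge stabilizers. By \cite{Bow}, the pair $(G,\{F\})$ is relatively hyperbolic, with boundary $\partial_\infty\Sigma\sqcup\Sigma^{(0)}$. As in Subsection \ref{ss:blowup}, $(G,\mc Q)$ is relatively hyperbolic, and its boundary
\[ \mc Z=\partial_\infty\Sigma\ \sqcup\bigsqcup_{w\in\Sigma^{(0)}}\Lambda_w \]
is a blow-up with fibers $\Lambda_w\cong\partial(F,\mc Q)$.

\emph{Step 1: $\mc Z$ is an inverse limit.} Fix a vertex $o$. By the geodesic to a point of $\Lambda_w$ we mean the CAT$(0)$ geodesic to $w$. Taking initial directions gives an equivariant map from $\mc Z\setminus\Lambda_w$ to the link of $w$. By the definition of Bowditch's topology, the points of a compact subset of $\mc Z\setminus\Lambda_w$ are reached by edge geodesics from $w$ with only finitely many first edges. So their directions form a bounded set. By cocompactness, if $z_j\to z\in\Lambda_w$ then the directions of the $z_j$ converge to $z$ in the compactified link, which is a copy of $Y$. If instead $z_j\to z\in\partial_\infty\Sigma$, the geodesics from $o$ converge on bounded sets.

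Let $C$ be a finite convex subcomplex containing $o$. Let $N(C)$ be its convex cubical neighborhood of radius $1/3$, taken in the sup metric of each cube. Compactify $\partial N(C)$ to a space $Z_C$ by adding $\Lambda_w$ for each vertex $w\in C$. Thus $Z_{\{o\}}=Y$. Each geodesic from $o$ crosses $\partial N(C)$ at most once. Projecting along these geodesics, and fixing $\Lambda_w$ for $w\in C$, gives compatible surjections $\mc Z\to Z_{C'}\to Z_C$ for $C\subset C'$.

A geodesic from $o$ passes through $w$ whenever the direction of its target at $w$ is far enough out in the link. Together with the convergence statements above, this shows that the projections are continuous. They separate the points of $\mc Z$. So $\mc Z=\varprojlim Z_C$.

\emph{Step 2: the bonding maps are cell-like.} Fix $C\subset C'$. Let $L_0\subset L$ be a finite full subcomplex containing the $2\pi$--neighborhood of all labels of edges of $C'$. Use $\kappa$ to view $L$ inside $S^3$. Extend the triangulation of $L_0$ over $S^3$, and subdivide barycentrically relative to $L_0$. This gives a flag triangulation $L'$ of $S^3$ in which $L_0$ is full. Its Davis complex $\Sigma'$ is a CAT$(0)$ PL $4$--manifold. The Davis complex $\Sigma_0$ of $L_0$ contains $C'$, and is convex in both $\Sigma$ and $\Sigma'$.

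Let $Z'_C$ be the boundary of the cubical neighborhood of $C$ in $\Sigma'$. It is a $3$--sphere, since $C$ is collapsible. Davis and Januszkiewicz \cite[Section 3b]{DJ} prove that, in a piecewise Euclidean CAT$(0)$ PL manifold, geodesic contraction between concentric metric spheres is cell-like. Passing to the limit, the set of rays extending a given segment is cell-like. So $\partial_\infty\Sigma'\to Z'_C$ is cell-like, and likewise for $C'$. By \ref{C1}, the projection $Z'_{C'}\to Z'_C$ is cell-like.

Outside $\Sigma_0$, the space $Z'_C$ consists of one copy of $S^3\setminus L_0$ for each vertex of $C$, and $Z_C$ consists of one copy of $Y\setminus L_0$ for each vertex. So $\kappa$ induces a cell-like map $Z'_C\to Z_C$, and likewise for $C'$. These maps commute with the projections, because the geodesic from $o$ to a point of the copy at $w$ passes through $w$. By \ref{C1} again, $Z_{C'}\to Z_C$ is cell-like.

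\emph{Step 3: conclusion.} If $Y\cong S^3$, we may take $\kappa$ to be a homeomorphism. Then each $Z_C$ is a $3$--sphere, and $\mc Z\cong S^3$ by \ref{C4} and \ref{C5}.

In general the projection $\mc Z\to Z_{\{o\}}=Y$ is cell-like, since its fibers are inverse limits of cell-like sets. It is one-to-one over $\Lambda_o$. If $\mc Z\cong S^3$, use \ref{C4} to approximate it over $L$ by a homeomorphism, with error tending to zero near $\Lambda_o$. This extends to a homeomorphism $\mc Z\to Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{s:counter}

The idea of realizing a Bing-type Cantor set as the limit set of a group acting on $S^3$ goes back to Freedman and Skora \cite{FS}. We need a version with parabolic elements.

\subsection{A periodic chain}
Let $\sB$ be the exterior of the Borromean rings, with boundary tori $\sigma,\tau_-,\tau_+$. Its interior is a finite volume hyperbolic manifold. Let $\sB'=\sB\cup N(c)$ be obtained by putting back the ring $c$ inside $\sigma$. This is the exterior of a two-component unlink, so it is the connected sum of two solid tori along a \emph{splitting sphere}. Glue $\tau_+$ to $\tau_-$ by an orientation reversing map which exchanges meridian and longitude. This turns $\sB'$ into $S^2\times S^1$.

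For an arc $\alpha\subset\sB$ from $\tau_-$ to $\tau_+$, consider the subgroups $\Gamma_-=\pi_1\tau_-$ and $\Gamma_+=\alpha(\pi_1\tau_+)\alpha^{-1}$ of $\pi_1\sB$.

\begin{lemma}\label{lem:arc}
There is an arc $\alpha\subset\sB$, whose endpoints are identified by the gluing, such that:
\begin{enumerate}
\item\label{a1} $\alpha$ meets some splitting sphere of $\sB'$ transversely in one point;
\item\label{a2} every product $a_1b_1\cdots a_lb_l$, with $l\ge1$, $a_i\in\Gamma_-\setminus\{1\}$ and $b_i\in\Gamma_+\setminus\{1\}$, is loxodromic.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with an arc $\alpha_0$ satisfying (1). Pushing an arc across $c$ is an isotopy in $\sB'$. So (1) can be achieved in the homotopy class $u\alpha_0$, for any $u$ in the normal closure of the meridian of $c$. Take $u$ to be a high power of a loxodromic element of this normal subgroup.

The horoballs stabilized by $\Gamma_-$ and $\Gamma_+$ are then far apart, while nontrivial elements of $\Gamma_\pm$ move points of their horospheres by a definite amount. So a product as in (2) translates along a quasigeodesic, made of copies of the common perpendicular joined by arcs in horoballs.
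\end{proof}

The arc $\alpha$ closes up to a curve $\lambda\subset S^2\times S^1$. Let $V$ be its exterior. The splitting sphere meets $V$ in a disk. Cutting along this disk leaves the complement in $S^3$ of two balls joined by a thickened arc, which is a ball. So $V$ is a solid torus.

The infinite cyclic cover $S^2\times\bR$ is a union of copies $\sB'_j\supset\sB_j$ of $\sB'\supset\sB$. The lifts $c_j\subset\sB'_j$ of $c$ lie in $\tilde V\cong D^2\times\bR$. The knot $c_0$ lies in the ball between the disks in $\sB'_{-1}$ and $\sB'_1$. It is unknotted there, with its usual longitude. By \eqref{a1}, removing $\alpha$ does not change $\pi_1\sB'$, in which $c$ is a commutator. So $c$ is null-homologous in $\sB'\setminus\alpha$, and the $c_j$ have pairwise linking number zero.

\subsection{The groups}
Identify $V$ with $D^2\times S^1\subset\sS\times S^1$. Glue two copies of the exterior of $c$ in $\sS\times S^1$, exchanging meridian and longitude. Since $c$ is null-homotopic, the fundamental group of the resulting closed manifold maps onto $P*P$, where $P=\pi_1\sS\times\bZ$.

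Let $k$ be $\infty$ or an odd integer at least $3$. Put $P_{(k)}=\pi_1\sS\times\bZ/k\bZ$, with $P_{(\infty)}=P$. Let $L_k$ be the cover of our closed manifold with deck group $F_k=P_{(k)}*P_{(k)}$. Let $\partial F_k$ be the Gromov boundary if $k$ is finite, and the Bowditch boundary relative to the two factors if $k=\infty$. Put $Y_k=L_k\cup\partial F_k$.

The cover of $\sS\times S^1$ with deck group $P_{(k)}$ compactifies to a $3$--sphere $M_{(k)}$. We add the circle $\partial\bH^2$ if $k$ is finite, and one point if $k=\infty$. The lifts of $N(c)$ are a null family of disjoint unknotted solid tori in $M_{(k)}$. Those in a single lift of $V$ form a \emph{chain}, which is infinite if $k=\infty$ and is otherwise a necklace with $k$ members.

The manifold $L_k$ is a union of copies of the exterior of this link, glued in the pattern of the Bass--Serre tree of $F_k$. The boundary $\partial F_k$ consists of the ends of that tree, together with one circle or point for each vertex. Start with one copy of $M_{(k)}=S^3$. Identify each of its solid tori with the exterior of a link component in the adjacent copy, and continue. We get a nested system of solid tori in $S^3$, in which each torus has a null family of \emph{children}. Children are null-homotopic in their parent, because the linking numbers vanish.

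So each intersection of an infinite nested sequence of tori is cell-like. We call these intersections the \emph{elements}. The parts of $Y_k$ cut off by the edges of the rooted Bass--Serre tree form a null family. Hence collapsing the elements gives a cell-like map $\kappa\co S^3\to Y_k$, which is a homeomorphism over $L_k$.

Say that a family of elements in a solid torus $T$ \emph{shrinks} if homeomorphisms of $T$ fixing $\partial T$ can make them all arbitrarily small at once. By \ref{C4} in one direction and Bing's shrinking criterion in the other, $Y_k\cong S^3$ if and only if the elements in each torus of the system shrink.

Each torus $T$ is the exterior of a member of some chain. We call the other members of that chain the \emph{straight} children of $T$. Iterating defines the straight descendants and the straight elements of $T$.

\subsection{Before filling}

\begin{prop}\label{prop:before}
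$Y_\infty\cong S^3$.
\end{prop}
\begin{proof}
Take copies of $\bigcup_j\sB_j$, which we call \emph{spines}, and glue them along their $\sigma$--tori in a tree pattern, exchanging meridians and longitudes. The result is a trivalent tree of Borromean exteriors. Its end compactification $Y_B$ is the space of Bing's decomposition by iterated Bing doubles. By Bing's theorem \cite{Bin52}, each branch of $Y_B$ hanging off a spine is a solid torus with the same meridian as $N(c)$.

So for each spine there is a homeomorphism, equal to the identity on that spine, from $Y_B$ to the two point compactification of $S^2\times\bR$. It carries the closure of the lift of $\lambda$ in that spine to a standard arc. Thus the closures of the lifts of $\lambda$ form a null family of disjoint tame arcs in $Y_B\cong S^3$. By \cite{Bin57}, collapsing them gives $S^3$ again.

Collapsing the arc in the compactified $S^2\times\bR$ gives $\bR^3\cup\{\infty\}$, with $\tilde V$ as a standard tube. So the quotient of $Y_B$ just described is the space obtained from $M_{(\infty)}$ by keeping one chain and collapsing the straight elements of its members. Since this space is a manifold, \ref{C4} shows that the straight elements of any torus $T$ shrink.

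Given $\epsilon>0$, let $h$ be a homeomorphism of $T$, fixing $\partial T$, which gives each straight element diameter less than $\epsilon$. By K\"onig's lemma, only finitely many tori $T'$, among $T$ and its straight descendants, have $\diam h(T')\ge\epsilon$. In each such $T'$, the children which are not straight lie outside a neighborhood of the tube containing the straight ones. We can push them radially in the $\bH^2$ factor into any neighborhood of the point at infinity, keeping that tube fixed. These pushes have disjoint supports and do not move straight elements. Performing them before $h$ makes every element in $T$ smaller than $\epsilon$.
\end{proof}

\subsection{After filling}
Let $k=2s+1$. Let $E$ be the exterior in $M_{(k)}=S^3$ of one necklace, with boundary tori $\sigma_j$ for $-s\le j\le s$. Give these tori the weights
\[ \omega(\sigma_0)=1,\qquad\omega(\sigma_j)=2^{-|j|-1}\quad(j\ne0). \]
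The point is that
\begin{equation}\label{eq:deficit}
\sum_{j\ne0}\omega(\sigma_j)=1-2^{-s}<1,
\end{equation}
whereas for the infinite chain the sum would equal $1$. The weight of a curve on a torus is the weight of that torus.

\begin{lemma}\label{lem:weight}
Let a compact connected planar surface map to $E$, with its boundary in $\partial E$. If one boundary circle is essential in its torus, then its weight is at most the sum of the weights of the others.
\end{lemma}
\begin{proof}
Let $\mathsf U$ be the cyclic union of the blocks $\sB_j$, $j\in\bZ/k\bZ$, and let $\lambda_k\subset\mathsf U$ be the preimage of $\lambda$. The manifold $E$ is the exterior of $\lambda_k$ in $\mathsf U$, with a solid torus attached whose meridian is parallel to $\lambda_k$. So $\pi_1E$ maps to the quotient of $\pi_1\mathsf U$ by $\lambda_k$.

Call the tori between blocks \emph{joints}. For $1\le j\le s+1$, give the weight $2^{-j}$ to the $j$th joint from $\sB_0$ in either direction. This is consistent at the joint between $\sB_s$ and $\sB_{-s}$. The boundary tori of $\sB_j$ now have weights $2^{-|j|}$, $2^{-|j|-1}$ and $2^{-|j|-1}$.

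It is enough to prove the following. Let a connected planar surface map to $\mathsf U$. Suppose that its \emph{outer} circle is an essential loop in a weighted torus, that some \emph{inner} circles lie in weighted tori, and that each remaining boundary circle maps homeomorphically to $\lambda_k$. Then the total inner weight is at least the outer weight.

Push outer and inner circles slightly off the joints, and make the map transverse to the joints. The preimage of the joints consists of circles, and of arcs ending on $\lambda_k$--circles. Take a counterexample with as few $\lambda_k$--circles as possible, and then as few circles in this preimage as possible.

The preimage contains no circle. A circle inessential in its joint could be capped off, discarding what lies inside it. An essential circle would cut the surface into two simpler ones, and their inequalities would combine to give the required one.

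Suppose there is no $\lambda_k$--circle. Then the surface lies in one block. Since the block is hyperbolic, there is an inner circle, and if there is only one, it lies on the same torus as the outer circle. If there are two or more, their total weight is at least the largest weight of the block. So we have no counterexample.

Suppose there are $\lambda_k$--circles. Each arc joins two of them with opposite orientations, and maps to a loop in a joint. This loop is essential, since otherwise we could cancel the two circles. View the $\lambda_k$--circles and the arcs as a graph in the plane, with the outer circle at infinity, and take an innermost component. The boundary of each of its faces lies in one block, where it reads a product as in Lemma \ref{lem:arc}.\eqref{a2}. Such a product is neither trivial nor peripheral. So a bounded face in $\sB_j$ contains at least two inner circles, of total weight at least $2^{-|j|}$. Every block occurs among the faces, and only one face is unbounded. The blocks $\sB_0$ and $\sB_{\pm1}$ therefore contribute inner weight at least $1$, which is the largest weight of any torus. This is again a contradiction.
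\end{proof}

\begin{lemma}\label{lem:irreducible}
The manifold $E$ is irreducible, with incompressible boundary.
\end{lemma}
\begin{proof}
The boundary is $\pi_1$--injective by Lemma \ref{lem:weight}. Suppose a sphere splits the necklace. Then it separates some $c_j$ from $c_{j+1}$. The longitude of $c_j$ is null-homotopic in $\sB_j\cup\sB'_{j+1}$. By Lemma \ref{lem:arc}.\eqref{a1}, it stays so after removing $\lambda_k$. So it is null-homotopic in the complement of the necklace with $c_{j+1}$ omitted. Since $c_{j+1}$ lies on the other side of the sphere, the longitude is null-homotopic in $E$, a contradiction.
\end{proof}

The next argument obstructs shrinking by counting meridian disks, as in \cite{Bin62,AS}. Kneser--Haken finiteness reduces the count to the single disk estimate of Lemma \ref{lem:weight}.

\begin{prop}\label{prop:after}
For odd $k\ge3$, the space $Y_k$ is not homeomorphic to $S^3$.
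\end{prop}
\begin{proof}
Suppose it is. Let $T$ be a torus of the system, and let $T^{(i)}$ be the union of its finitely many straight descendants of generation $i$. Give $T$ the weight $1$. If a torus has weight $\omega$, give its $j$th straight child the weight $\omega\cdot\omega(\sigma_j)$. By \eqref{eq:deficit}, the sum of all these weights is $2^s$.

Fix $m\geq2$. Take $m$ disjoint meridian disks of $T$, and pull them back by a homeomorphism which makes the elements very small. By compactness we obtain $\ell$, and disjoint PL meridian disks $D_1,\dots,D_m$ in cyclic order, such that
\begin{equation}\label{eq:sep}
\text{no component of $T^{(\ell)}$ meets two of the disks.}
\end{equation}
After an isotopy near $T^{(\ell)}$, the $D_i$ meet $T^{(\ell)}$ in meridian disks. Among such systems, minimize first the number of these meridian disks, and then the number of circles of intersection with the tori $\partial T^{(i)}$ for $0<i<\ell$.

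Those tori cut $T\setminus\Int T^{(\ell)}$ into copies of $E$, and cut the punctured disks into \emph{pieces}. By Lemma \ref{lem:irreducible}, the manifold $T\setminus\Int T^{(\ell)}$ is irreducible and the tori are incompressible. The punctured disks are incompressible too, since a compression would remove punctures. By the usual innermost disk and outermost annulus arguments, minimality implies that each piece has essential boundary circles, is incompressible, and is not boundary parallel. As $\partial E$ consists of tori, each piece is also boundary incompressible.

By Kneser--Haken finiteness \cite[Theorem III.20]{Jac}, there is a number $h=h(E)$ such that the pieces in each copy of $E$ fall into at most $h$ stacks of parallel surfaces. Consecutive pieces in a stack cobound a product region containing no other piece. Call the first and last pieces of each stack \emph{exceptional}. Each copy of $E$ contains at most $2h$ exceptional pieces.

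Every piece of $D_i$ has an \emph{outer} circle, the one nearest $\partial D_i$.

\begin{claim*}
For each $i$, the outer circles of the exceptional pieces of $D_i$ have total weight at least $1$.
\end{claim*}
This is clear if the piece containing $\partial D_i$ is exceptional. Otherwise let $R$ be the union of the pieces reachable from $\partial D_i$ through non-exceptional pieces. Orient $D_i$ transversely towards $D_{i+1}$, with indices mod $m$. Each piece of $R$ has a parallel neighbor on its positive side. If two pieces of $R$ share a circle, their neighbors share the next circle on that torus. The first neighbor contains $\partial D_{i+1}$, so all the neighbors lie in $D_{i+1}$. By \eqref{eq:sep}, $R$ does not reach $T^{(\ell)}$. Hence each boundary circle of $R$ other than $\partial D_i$ is the outer circle of an exceptional piece. Apply Lemma \ref{lem:weight}, with rescaled weights, to each piece of $R$ and add the inequalities. This proves the claim.

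Consider the copy of $E$ between a torus $T'$ and its straight children. Every circle on its boundary has weight at most that of $T'$. Summing the claim over $i$ therefore gives $m\le2h\cdot2^s$. Since $m$ was arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose a flag triangulation, with no induced $4$--cycles, of the closed manifold covered by the $L_k$. Put $G_k=\Cox(L_k)\rtimes F_k$ and $G=G_\infty$, and let $P_1,P_2$ be the two free factors of $F_\infty$. By Propositions \ref{prop:reflect} and \ref{prop:before}, the pair $(G,\{P_1,P_2\})$ is relatively hyperbolic with boundary $S^3$.

Killing $N_i=k\bZ$ replaces $F_\infty$ by $F_k$, and identifies the Coxeter generators in each orbit of $\ker(F_\infty\to F_k)$. So the filling is $G_k$. By Propositions \ref{prop:reflect} and \ref{prop:after}, it is hyperbolic and $\partial G_k\not\cong S^3$.

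The quotient $\Omega_{p_i}/P_i$ is a closed $3$--manifold covered by $\bR^3$, with fundamental group $\pi_1\sS\times\bZ$. By Waldhausen's theorem \cite{Wal}, the action of $P_i$ is conjugate to the standard action on $\bH^2\times\bR$. So each local model is $(\bH^2\times S^1)\cup\partial\bH^2\cong S^3$. For large $k$, Theorem \ref{thm:main}.\eqref{main:ce} shows that $\partial G_k$ is a cell-like image of $S^3$. If it were a manifold, it would be $S^3$ by \ref{C4}.
\end{proof}

\end{document}
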